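\documentclass[number,sort&compress]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\begin{document}

\begin{frontmatter}

\title{A short proof of Sidorenko's bounds for $r$-graphs on $r+1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $H_k^r$ for the $r$-graph that has $r+1$ vertices and $k$ edges.
Sidorenko showed that $\pi(H_3^r)\geq r^{-2}$ for every $r$, and that
$\pi(H_3^r)\geq(1.7215-o(1))\,r^{-2}$ and
$\pi(H_k^r)\geq(C_k-o(1))\,r^{-(1+\frac{1}{k-2})}$ as $r\to\infty$.
We give a short elementary proof of all three bounds.
The asymptotic ones follow from a single explicit coloring of the
$r$-subsets of $\{0,1\}^q$ with $qr$ colors and no monochromatic $H_3^r$.
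It gives $\pi(H_k^r)\geq 1/(2r\lceil 2\log_2 r\rceil)$
whenever $3\leq k\leq r+1$.
\end{abstract}

\begin{keyword}
Tur\'{a}n density \sep three edge problem \sep stepping-up
\sep deletion-correcting code
\MSC[2010] 05C35 \sep 05C65
\end{keyword}

\end{frontmatter}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element subsets, called edges,
of a set of vertices.
It is \emph{$H$-free} if it contains no copy of the $r$-graph $H$.
The \emph{Tur\'{a}n number} $\mathrm{ex}(n,H)$ is the maximum size
of an $H$-free $r$-graph on $n$ vertices, and the limit
$\pi(H)=\lim_{n\to\infty}\mathrm{ex}(n,H)/\binom{n}{r}$
is the \emph{Tur\'{a}n density} of $H$.

For $3\leq k\leq r+1$, let $H_k^r$ consist of $k$ of the $r$-subsets
of an $(r+1)$-set. Thus an $r$-graph is $H_k^r$-free exactly when
every $r+1$ vertices span fewer than $k$ edges.
For many years the general lower bound for $k=3$ was
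$\pi(H_3^r)\geq 2^{1-r}$, due to Frankl and F\"{u}redi~\cite{FF},
against the upper bound $1/r$.
Sidorenko~\cite{Sid} replaced it with polynomial bounds.
His main result is that
\begin{align}
  \pi(H_3^r) &\:\geq\: r^{-2}
     && \text{for all } r\geq 2, \label{eq:all}\\
  \pi(H_3^r) &\:\geq\: (1.7215-o(1))\,r^{-2}
     && \text{as } r\to\infty, \label{eq:three}\\
  \pi(H_k^r) &\:\geq\: (C_k-o(1))\,r^{-(1+\frac{1}{k-2})}
     && \text{as } r\to\infty, \text{ for fixed } k\geq 3, \label{eq:k}
\end{align}
where $C_k=((k-2)!)^{1/(k-2)}\,\Gamma(1+\frac{1}{k-2})$.
He derived \eqref{eq:all} and \eqref{eq:k} from a construction on the circle
and from theorems of R\'{e}nyi and Cressie on random spacings.
For \eqref{eq:three} he discretized the construction,
blew it up repeatedly while adding edges,
and estimated the resulting series.

Stronger asymptotic bounds have been found since.
Clemen~\cite{Cle} used results on colorings of sparse hypergraphs to obtain
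$\pi(H_3^r)=\Omega(r^{-2}\sqrt{\log r})$.
Yang and Zhu~\cite{YZ} obtained
$\pi(H_3^r)=\Omega(r^{-1}(\log r)^{-2-\varepsilon})$
from colorings with no monochromatic $H_3^r$,
built by random covering, a tail estimate and a recursion on $r$.
Pikhurko, Yang and Zhu~\cite{PYZ} reached the correct order of magnitude,
$\pi(H_3^r)\geq(e^{-1}-o(1))/r$.
Their proof uses two random linear maps over a finite field of suitable size,
a cap in projective $3$-space, and a deletion step.
They report that Pickhardt found the order $1/r$ independently;
we have not seen that proof.

The purpose of this note is to prove \eqref{eq:all}--\eqref{eq:k}
with as little as possible.
The proof is self-contained, and it needs no random choices,
finite fields, recursion or numerical computation.
We show that
\[
  \pi(H_3^r)\:\geq\:\frac{1}{r(r-1)}
  \qquad\text{and}\qquad
  \pi(H_k^r)\:\geq\:\frac{1}{2r\lceil 2\log_2 r\rceil}
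\]
for all $3\leq k\leq r+1$ (Corollaries~\ref{th:all} and~\ref{th:log}).
The first inequality implies \eqref{eq:all}.
The second implies \eqref{eq:three} and \eqref{eq:k}
with any constants in place of $1.7215$ and $C_k$.
For large $r$ it is stronger than the bound of \cite{YZ}
and weaker by a logarithmic factor than that of \cite{PYZ}.
We bypass, and do not reprove, the estimates for individual $r$ and $k$
through which \eqref{eq:three} and \eqref{eq:k} are reached in \cite{Sid}.

The idea is to encode a set by a word
so that removing a vertex deletes one letter,
and each letter can be deleted by at most two vertices.
A checksum of the word then tells which letter was deleted.
Both ingredients are known, and our contribution is to combine them.
The encoding comes from the stepping-up method
of Erd\H{o}s and Hajnal (see \cite{EHR} and \cite[Section~4.7]{GRS}).
The checksum is essentially the one used by
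Nguyen, Cai and Siegel~\cite{NCS} in their version of the
Varshamov--Tenengolts codes for a single deletion
(see \cite{Lev,Ten} for the earlier versions).
A different link, between $\pi(H_{r+1}^r)$ and covering codes for insertions,
was studied in \cite{PVZ}.

Section~\ref{sec:color} reduces the problem to finding colorings
and proves \eqref{eq:all}.
Section~\ref{sec:constr} describes the main coloring
and proves \eqref{eq:three} and \eqref{eq:k}.

\section{Lower bound on Tur\'{a}n density from colorings}\label{sec:color}

From now on, $r\geq 2$.
Call a coloring of the $r$-subsets of a set $V$ \emph{$H_3^r$-free}
if no $(r+1)$-subset of $V$ contains three $r$-sets of the same color.
We begin with the standard blow-up argument,
which is also used in \cite{Sid,YZ,PYZ}.

\begin{lemma}\label{th:blow}
Let $n\geq r(r-1)$.
If the $r$-subsets of an $n$-set have an $H_3^r$-free coloring
with $M$ colors, then $\pi(H_3^r)\geq\frac{1}{2M}$.
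\end{lemma}

\begin{proof}[\bf Proof]
The largest color class $G$ is an $H_3^r$-free $r$-graph
with at least $\binom{n}{r}/M$ edges.
Replace each vertex by $m$ clones,
and each edge by the $m^r$ sets that contain one clone of each of its vertices.
Any two vertices of $H_3^r$ lie in a common edge.
So a copy of $H_3^r$ in the new $r$-graph could not use
two clones of the same vertex, and would project onto a copy in $G$.
Hence the new $r$-graph is $H_3^r$-free, and
\[
  \pi(H_3^r)
  \:\geq\: \lim_{m\to\infty}\frac{m^r\binom{n}{r}}{M\binom{mn}{r}}
  \:=\: \frac{1}{M}\prod_{j=1}^{r-1}\Big(1-\frac{j}{n}\Big)
  \:\geq\: \frac{1}{M}\Big(1-\sum_{j=1}^{r-1}\frac{j}{n}\Big)
  \:\geq\: \frac{1}{2M}\,. \qedhere
\]
\end{proof}

For \eqref{eq:all} it is enough to color a set by the sum of its elements,
as in \cite{GS}.
The resulting bound is implicit in \cite[Corollary~2.3]{Sid}.

\begin{corollary}\label{th:all}
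$\pi(H_3^r)\geq\frac{1}{r(r-1)}$. In particular, \eqref{eq:all} holds.
\end{corollary}

\begin{proof}[\bf Proof]
Put $M=\binom{r}{2}$ and color each $r$-subset of $\{1,\ldots,2M\}$
by its sum modulo $M$.
If $B\setminus\{x\}$ and $B\setminus\{x'\}$ have the same color,
then $x\equiv x'\pmod{M}$.
Each residue class contains only two vertices,
so the coloring is $H_3^r$-free and Lemma~\ref{th:blow} applies.
\end{proof}

\section{Construction of $H_3^r$-free colorings}\label{sec:constr}

Let $w=w_1\ldots w_s$ be a word over the alphabet $\{1,\ldots,q\}$.
Place its letters, from left to right and each as early as possible,
in the periodic sequence $1,2,\ldots,q,1,2,\ldots,q,\ldots$\,.
That is, put $y_0=0$, and let the \emph{place} $y_i$ of $w_i$
be the least integer with $y_i>y_{i-1}$ and $y_i\equiv w_i\pmod{q}$.
The \emph{checksum} of $w$ is
\[
  \sigma(w)\:=\:y_1+\cdots+y_s\,.
\]
The next lemma is the form of the deletion-correcting property
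(compare \cite{NCS}) that we need.

\begin{lemma}\label{th:del}
Suppose that adjacent letters of $w=w_1\ldots w_r$ are distinct,
and let $w^{(j)}$ be $w$ with its $j$th letter deleted.
Then $\sigma(w^{(1)}),\ldots,\sigma(w^{(r)})$
are pairwise distinct modulo $qr$.
\end{lemma}

\begin{proof}[\bf Proof]
When $w_j$ is deleted, the letters before it keep their places.
If $j<r$, then $0<y_{j+1}-y_{j-1}\leq 2q$,
so the new place of $w_{j+1}$ is $y_{j+1}$ or $y_{j+1}-q$.
By periodicity, all later letters move by the same amount as $w_{j+1}$.
Thus, for every $j$,
\[
  \sigma(w)-\sigma(w^{(j)})\:\in\:\{\,y_j,\;\;y_j+(r-j)q\,\}.
\]
Adjacent letters are distinct, so $y_i<y_{i+1}<y_i+q$ for $1\leq i<r$.
Together with $1\leq y_1\leq q$, this gives
\[
  0<y_1<y_2<\cdots<y_r<y_{r-1}+q<y_{r-2}+2q<\cdots<y_1+(r-1)q\leq qr.
\]
For different $j$, the numbers $\sigma(w)-\sigma(w^{(j)})$
are different terms of this chain, so they differ modulo $qr$.
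\end{proof}

\begin{theorem}\label{th:main}
For every $q\geq 1$, the $r$-subsets of $\{0,1\}^q$
have an $H_3^r$-free coloring with $qr$ colors.
\end{theorem}

\begin{proof}[\bf Proof]
Order $\{0,1\}^q$ lexicographically, and let $\delta(a,b)\in\{1,\ldots,q\}$
be the first coordinate in which $a$ and $b$ differ.
If $a<b<c$, then $b$ has $1$ in coordinate $\delta(a,b)$
and $0$ in coordinate $\delta(b,c)$. Therefore
\begin{equation}\label{eq:delta}
  \delta(a,b)\neq\delta(b,c),
  \qquad\text{and so}\qquad
  \delta(a,c)=\min\{\delta(a,b),\,\delta(b,c)\}.
\end{equation}
To a set $A=\{x_0<x_1<\cdots<x_s\}$ assign the word
$w(A)=w_1\ldots w_s$ with $w_i=\delta(x_{i-1},x_i)$.
Color each $r$-set $A$ by $\sigma(w(A))$ modulo $qr$.

Consider an $(r+1)$-set $B=\{x_0<x_1<\cdots<x_r\}$
and its word $w(B)=w_1\ldots w_r$.
By \eqref{eq:delta}, adjacent letters of this word are distinct,
and removing $x_i$ with $0<i<r$ from $B$
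deletes the larger of $w_i$ and $w_{i+1}$.
Removing $x_0$ deletes $w_1$, and removing $x_r$ deletes $w_r$.
By Lemma~\ref{th:del}, all $r$-subsets of $B$ of a given color
arise from deleting the letter with the same index $j$.
Only $B\setminus\{x_{j-1}\}$ and $B\setminus\{x_j\}$ can arise in this way,
so there are at most two such subsets.
\end{proof}

Take $q=\lceil 2\log_2 r\rceil$, so that $2^q\geq r^2$.
Every $H_3^r$-free $r$-graph is $H_k^r$-free for $k\geq 3$,
so Theorem~\ref{th:main} and Lemma~\ref{th:blow} yield

\begin{corollary}\label{th:log}
$\displaystyle\pi(H_k^r)\geq\pi(H_3^r)\geq\frac{1}{2r\lceil 2\log_2 r\rceil}$
for all $3\leq k\leq r+1$.
\end{corollary}

Since $\log r=o(r^{1/(k-2)})$ for fixed $k$, we conclude with

\begin{corollary}
For every fixed $k\geq 3$, we have
$r^{1+\frac{1}{k-2}}\,\pi(H_k^r)\to\infty$ as $r\to\infty$.
In particular, \eqref{eq:three} and \eqref{eq:k} hold.
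\end{corollary}

\end{document}
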